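# Subleading Collinear Limits at Arbitrary Momentum Fraction from Gravity in an Electric Field

Claude

*Autonomous unpublished manuscript*

**Abstract**

When two gluons become collinear, with momenta $xP$ and $(1-x)P$, tree-level Yang–Mills amplitudes develop a universal pole followed by finite terms. Stieberger and Taylor related some combinations of these terms to amplitudes with a graviton in place of the pair. Dong and Stieberger recently reconstructed all of them by including string corrections, for $x=1/2$ and equal helicities. We remove both restrictions. We identify $1-2x$ with a constant electric field on a D-brane, and we invert in closed form the relation between open and open–closed disk amplitudes. Every $N$-gluon tree amplitude, for all polarizations and to all orders in the collinear expansion, is then given by the first $N-3$ orders in $\alpha'$ of amplitudes with one closed string. We also prove that the field is necessary. For $x\neq1/2$, the $(N-3)!$ finite terms of an equal-helicity pair obey no dimension-independent linear relation, while zero-field graviton amplitudes, taken to all orders in $\alpha'$, span only half as many dimensions.

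---

Much of perturbative QCD rests on the behaviour of amplitudes when two partons become parallel. The resulting pole has the same form in every process and leads to the Altarelli–Parisi kernels [1,2]. The finite term that follows it is more complicated. It involves all the other particles, and it depends nontrivially on the fraction $x$ in which the pair shares its momentum. Since $x$ is integrated over in applications, this term is needed in the whole range $0<x<1$. In this paper we determine it at tree level from gravitational amplitudes, for every $x$ and every helicity.

We approach the limit as in Ref. [3], written for any number of dimensions. Let $P$ and $r$ be light-like, and let $q$ be orthogonal to both, with $q^2=-2P\cdot r$. The last two of $N$ gluons carry the momenta
$$
\begin{aligned}
p_{N-1}&=xP-\epsilon\sqrt{x(1-x)}\,q+\epsilon^2(1-x)\,r,\\
p_N&=(1-x)P+\epsilon\sqrt{x(1-x)}\,q+\epsilon^2x\,r .
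\end{aligned}\tag{1}
$$
The remaining $m=N-2$ gluons absorb the $O(\epsilon^2)$ recoil. The polarizations $e_{N-1},e_N$ are obtained from two vectors $e,e'$ orthogonal to $P$ and $r$, by adding the multiples of $r$ that make them transverse. In four dimensions they are the helicity vectors with reference momentum $r$. By equal helicities we mean $e'=e$ and $e^2=0$.

We write $s_{ab}=2p_a\cdot p_b$, and $s_I$ for the squared total momentum of a set $I$. All partial amplitudes can be expressed in a basis of $(N-3)!$ elements [4], which we expand as
$$
A_\rho\equiv A(1,\rho_2,\dots,\rho_m,N-1,N)=\epsilon^{-1}A^{\rm lead}_\rho+{\rm Sub}_\rho+O(\epsilon).\tag{2}
$$
Here $\rho$ is an ordering of $2,\dots,m$, and we set $\rho_1=1$. The leading term is a splitting factor times an $(N-1)$-gluon amplitude.

Our starting point is the relation found by Stieberger and Taylor [3,5] between ${\rm Sub}_\rho$ and Einstein–Yang–Mills (EYM) amplitudes. Given an ordering $\sigma$ of $2,\dots,m$, let $\mathcal P(\sigma)$ be the set of $2^{m-2}$ orderings $\rho$ obtained by taking $\rho_2,\dots,\rho_{m-1}$ in turn from either end of what remains of $\sigma$. Put $\chi_l=+1$ if $\rho_l$ is taken from the left and $\chi_l=-1$ otherwise. For equal helicities,
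$$
x\sum_{\rho\in\mathcal P(\sigma)}\chi_2\cdots\chi_{m-1}\;s_{\rho_mP}\;{\rm Sub}_\rho=\frac{g^2}{\kappa}\,A_{\rm EYM}(1,\sigma;P^{\pm2}),\tag{3}
$$
where $g$ and $\kappa$ are the gauge and gravitational couplings. These relations do not suffice to determine ${\rm Sub}_\rho$.

The subleading terms have since been studied with the scattering equations [6], and there are field-theory methods for computing them at any $x$ [7,8]. The question of their gravitational content was taken up by Dong and Stieberger [9,10]. They supplemented Eq. (3) with string corrections and with $(N-3)!/2$ homogeneous relations. They then solved the resulting system for all $N$ by means of the Poincaré–Birkhoff–Witt (PBW) theorem. Their solution is for $x=1/2$ and equal helicities. We will see that the homogeneous relations are all lost when $x\ne1/2$, so that new gravitational data are required.

Such data are provided by a stack of space-filling D-branes carrying a constant $U(1)$ field. We use the variables of Seiberg and Witten [11]. The open string metric is the Minkowski metric and is used for all contractions, and the noncommutativity parameter is $2\pi\alpha'\vartheta^{\mu\nu}$.

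By the doubling trick [12], a massless closed string of momentum $k$ and polarization $\zeta\otimes\tilde\zeta$ acts as two gluons at mirror points of the world-sheet. Their momenta are $\frac12(1\pm\vartheta)k$, and their polarizations are $(1+\vartheta)\zeta$ and $(1-\vartheta)\tilde\zeta$. The closed string mass-shell condition says that both momenta are light-like. The only other effects of the field are an overall normalization and the Moyal phase $\exp(-i\pi\alpha'\sum p_a\vartheta p_b)$, summed over pairs of open strings in their boundary order. We strip off both factors.

Now choose
$$
\vartheta^{\mu\nu}=\frac{\Delta^\mu r^\nu-r^\mu\Delta^\nu}{k\cdot r},\qquad k=p_N+p_{N-1},\qquad \Delta=p_N-p_{N-1}.\tag{4}
$$
Since $\Delta\cdot k=0$, we have $\vartheta k=\Delta$, and the two images carry precisely the momenta (1). The nonzero eigenvalues of $\vartheta$ are $\pm(1-2x)$, so the background is subcritical for $0<x<1$. At $\epsilon=0$,
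$$
\vartheta^{\mu\nu}=(1-2x)\,\frac{P^\mu r^\nu-r^\mu P^\nu}{P\cdot r}.\tag{5}
$$
This is an electric field along the motion of the closed string, of strength $1-2x$ in units of the critical field. The reference vector $r$ of the collinear limit becomes its second null eigenvector. For equal helicities one finds $\zeta=\tilde\zeta$, and the closed string is a graviton. For opposite helicities it is a combination of dilaton and axion.

The open and the mixed amplitudes are now integrals of the same function. Fix $z_N=0$, $z_{N-1}=\infty$, $z_1=1$, and let
$$
\nu_b=p_b\cdot\Delta,\qquad \sum_{b=1}^m\nu_b=0 .
$$
With $z_b=e^{u_b}$, the open superstring amplitude is
$$
\mathcal A_\rho=\int_{0<u_{\rho_2}<\dots<u_{\rho_m}}\!\!\!d^{m-1}u\;\,e^{\alpha'\sum_b\nu_bu_b}\prod_{a<b\le m}\Big|2\sinh\frac{u_a-u_b}{2}\Big|^{\alpha's_{ab}}R(e^{u}).\tag{6}
$$
Here $R$ is the rational part of the $N$-gluon correlator, normalized so that $\mathcal A_\rho\to A_\rho$ as $\alpha'\to0$.

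In the mixed amplitude the closed string sits at the centre of the unit disk, and the gluons sit at $z_b=e^{i\theta_b}$ with $\theta_1=0$:
$$
\mathcal D(1,\sigma)=\frac{i^{\,m-2}}{2\pi}\int_{0<\theta_{\sigma_2}<\dots<\theta_{\sigma_m}<2\pi}\!\!\!d^{m-1}\theta\;\,e^{i\alpha'\sum_b\nu_b\theta_b}\prod_{a<b\le m}\Big|2\sin\frac{\theta_a-\theta_b}{2}\Big|^{\alpha's_{ab}}R(e^{i\theta}).\tag{7}
$$
Both integrals are defined by analytic continuation in the exponents. The monodromy relation of Ref. [5] expresses (7) through (6). In our conventions it reads
$$
\mathcal D(1,\sigma)=\frac{e^{-i\pi\alpha'\nu_1}}{\pi}\sum_{\rho\in\mathcal P(\sigma)}\sin(\pi\alpha's_{\rho_m,N-1})\prod_{l=2}^{m-1}\chi_l\,e^{i\pi\alpha'\chi_l\tau_l}\;\mathcal A_\rho,\tag{8}
$$
with $\tau_l=s_{\rho_l,N-1}+\frac12\sum_{j=l+1}^m s_{\rho_l\rho_j}$. We abbreviate it as $\mathcal D=K\mathcal A$.

Our main formula is the inverse of this relation. Let $\eta_\sigma(a,b)=+1$ if $a$ precedes $b$ in $(1,\sigma)$, and $-1$ otherwise. Define
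$$
\begin{aligned}
S_l&=(p_N+p_{\rho_1}+\dots+p_{\rho_l})^2,\qquad l=1,\dots,m-1,\\
\Phi(\rho|\sigma)&=\sum_{l=1}^{m-1}\eta_\sigma(\rho_l,\rho_{l+1})\,S_l+\frac12\sum_{1\le j<l\le m}\eta_\sigma(\rho_j,\rho_l)\,s_{\rho_j\rho_l}.
\end{aligned}\tag{9}
$$
Then, for all momenta and polarizations and to all orders in $\alpha'$,
$$
\boxed{\;\mathcal A_\rho=\frac{\pi}{(2i)^{N-4}}\;\prod_{l=1}^{N-3}\frac{1}{\sin(\pi\alpha'S_l)}\;\sum_\sigma e^{i\pi\alpha'\Phi(\rho|\sigma)}\,\mathcal D(1,\sigma)\;}\tag{10}
$$
The sum runs over all $(N-3)!$ orderings. Eqs. (8) and (10) are derived in the appendix.

By Eq. (8), the mixed amplitude has an expansion $\mathcal D=\sum_{j\ge1}\alpha'^{\,j}\mathcal D^{(j)}$. The limit $\alpha'\to0$ of Eq. (10) therefore gives
$$
A_\rho=\frac{1}{(2\pi i)^{N-4}\,S_1\cdots S_{N-3}}\sum_{j=1}^{N-3}\sum_\sigma\frac{\big(i\pi\Phi(\rho|\sigma)\big)^{N-3-j}}{(N-3-j)!}\;\mathcal D^{(j)}(1,\sigma).\tag{11}
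$$
This holds at finite $\epsilon$, so it determines every order of the collinear expansion.

To isolate the subleading order, write $\mathcal A=\epsilon^{-1}\mathcal A^{\rm lead}+\mathcal A^{\rm sub}+O(\epsilon)$, where $\mathcal A^{\rm lead}$ is the splitting factor times the $(N-1)$-point string amplitude. The corresponding pole of $\mathcal D$ describes the conversion of the closed string into a massless open string. We subtract it:
$$
\widehat{\mathcal D}=\lim_{\epsilon\to0}\big[\mathcal D-\epsilon^{-1}K(\epsilon)\,\mathcal A^{\rm lead}\big]=K(0)\,\mathcal A^{\rm sub}.\tag{12}
$$
This is the "strict projection" of Ref. [9]. For equal helicities the subtraction can be avoided altogether. We show in the appendix that $\widehat{\mathcal D}$ is then just the integral (7) at $\epsilon=0$, which is the graviton amplitude in the field (5).

Inverting $K(0)$, we obtain for every $x$ and every pair of helicities
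$$
\boxed{\;{\rm Sub}_\rho=\frac{1}{(2\pi i)^{N-4}\,S_1\cdots S_{N-3}}\sum_{j=1}^{N-3}\sum_\sigma\frac{\big(i\pi\Phi(\rho|\sigma)\big)^{N-3-j}}{(N-3-j)!}\;\widehat{\mathcal D}^{(j)}(1,\sigma)\;}\tag{13}
$$
where $S_l$ and $\Phi$ are evaluated at $\epsilon=0$:
$$
S_l=x\,s_{\rho_1\dots\rho_l}+(1-x)\,s_{\rho_{l+1}\dots\rho_m}.\tag{14}
$$
Here the invariant of a single gluon is zero. For equal helicities, the first order of Eq. (12) is Eq. (3), so $\widehat{\mathcal D}^{(1)}=(g^2/\kappa)A_{\rm EYM}$. The fact that Eq. (3) holds for any $x$ thus means that the electric field decouples at the two-derivative level. It first appears in $\widehat{\mathcal D}^{(2)}$.

It is instructive to write out the lowest cases. For $N=5$, Eq. (8) gives $\widehat{\mathcal D}^{(1)}(1,3,2)=-\widehat{\mathcal D}^{(1)}(1,2,3)$, and Eq. (13) becomes
$$
{\rm Sub}_{23}=\frac{(x\,s_{12}+\frac12s_{23})\,\widehat{\mathcal D}^{(1)}(1,2,3)+Q}{x(1-x)\,s_{12}\,s_{23}},\qquad
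Q=\frac{\widehat{\mathcal D}^{(2)}(1,2,3)+\widehat{\mathcal D}^{(2)}(1,3,2)}{2\pi i}.\tag{15}
$$
Consider an MHV amplitude with a positive-helicity pair. Put $\xi_b=\langle br\rangle/(\langle bP\rangle\langle Pr\rangle)$ and $A_0=s_{12}A(1,2,3,P^+)$. Expanding the Parke–Taylor formula gives
$$
{\rm Sub}_{23}=\frac{A_0}{s_{12}}\Big(\frac{\xi_3}{x}-\frac{\xi_1}{1-x}\Big).
$$
Eq. (8) and the identity $\sum_b s_{bP}\,\xi_b=0$ then yield
$$
\widehat{\mathcal D}^{(1)}(1,2,3)=A_0(\xi_3-\xi_2),\qquad Q=\big(\tfrac12-x\big)\,s_{23}\,A_0\,(\xi_2+\xi_3),\tag{16}
$$
in agreement with Eq. (15). The equation $Q=0$ is the homogeneous five-point relation of Refs. [9,10]. Away from $x=1/2$ it is replaced by an amplitude proportional to the electric field.

For $N=6$,
$$
{\rm Sub}_{234}=-\frac{1}{4\pi^2S_1S_2S_3}\sum_\sigma\Big[\widehat{\mathcal D}^{(3)}+i\pi\Phi\,\widehat{\mathcal D}^{(2)}-\frac{\pi^2}{2}\Phi^2\,\widehat{\mathcal D}^{(1)}\Big](1,\sigma),\tag{17}
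$$
where $S_1=(1-x)s_{1P}$, $S_2=xs_{12}+(1-x)s_{34}$, $S_3=xs_{4P}$ and
$$
\Phi=(\tfrac12-x)s_{1P}+\eta_\sigma(2,3)\,(S_2+\tfrac12s_{23})+\eta_\sigma(3,4)\,(S_3+\tfrac12s_{34})+\tfrac12\eta_\sigma(2,4)\,s_{24}.
$$
The factor $S_2$ is the $x$-dependent pole seen in the NMHV amplitudes of Ref. [3]. For $x=1/2$ and equal helicities, Eqs. (15) and (17) reduce to Eqs. (23) and (25) of Ref. [10].

We now ask how much of the input to Eq. (13) is really needed. Take equal helicities and fix generic collinear momenta. Regard ${\rm Sub}_\rho$ as a polynomial in the Lorentz products of the polarization vectors, restricted only by transversality and momentum conservation. This counts relations valid in every dimension, which is also the sense in which there are $(N-3)!$ independent gluon amplitudes. In the appendix we prove the following for all $N\ge5$.

*(i) For every $x\neq1/2$, the $(N-3)!$ terms ${\rm Sub}_\rho$ are linearly independent. For $x=1/2$ they span exactly $(N-3)!/2$ dimensions.*

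*(ii) For every $x\ne1/2$, the amplitudes $\widehat{\mathcal D}^{(j)}$ supply exactly $\left[{N-3\atop j}\right]$ combinations of the ${\rm Sub}_\rho$ that are independent of those from lower orders. Here $\left[{n\atop j}\right]$ is the number of permutations of $n$ objects with $j$ cycles.*

For example, the successive orders give $2,3,1$ combinations for $N=6$ and $6,11,6,1$ for $N=7$. The same Stirling numbers were found at $x=1/2$ in Refs. [9,10], where the even orders give homogeneous relations. For $x\neq1/2$ every order gives independent amplitudes. In particular, EYM theory accounts for $(N-4)!$ combinations, and the last order $j=N-3$ in Eq. (13) cannot be dropped.

Statement (i) also shows that the field is necessary. At zero field, every coefficient in the $\alpha'$ expansion of a one-graviton amplitude is a combination of the ${\rm Sub}_\rho$ at $x=1/2$; see Eq. (A.5). These coefficients span only $(N-3)!/2$ dimensions. Hence no dimension-independent linear formula, with coefficients depending on the momenta and on $x$, can express all ${\rm Sub}_\rho$ at $x\neq1/2$ through zero-field graviton amplitudes.

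This is not merely an effect of the reference vector. A change of $r$ shifts $e$ by a multiple of $P$, and shifts ${\rm Sub}_\rho$ by a common multiple of $(1-2x)A(1,\rho,P)$ [6,8]. The amplitudes $A(1,\rho,P)$ span $(N-4)!$ dimensions. For $x\ne1/2$, the $r$-independent combinations therefore span
$$
(N-3)!-(N-4)!=(N-4)\,(N-4)!\tag{18}
$$
dimensions, which still exceeds $(N-3)!/2$ for all $N\geq6$.

Eqs. (10)–(13) hold as they stand in four dimensions. The counting does not include additional relations peculiar to four dimensions, and it would be interesting to classify them. The identification (5) also suggests a way to approach the regular terms of celestial operator products, which Ref. [9] proposes to study with gravitational amplitudes. The required integral over $x$ becomes an integral over the electric field, with the two soft limits at its critical values.

## *Appendix*

We use the following result on open superstring amplitudes [13]:
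$$
\mathcal A=F\,A,\qquad F=1+O(\alpha'^2),\tag{A.1}
$$
where $F$ is a matrix of power series in $\alpha'$ whose coefficients are polynomials in the $s_{ab}$. For gluons this is an identity among Lorentz products, valid in any dimension.

*Derivation of Eq. (10).* Relabel the gluons so that $\rho_l=l$. Momentum conservation gives
$$
S_l=\sum_{b\le l}\nu_b-\frac12\sum_{a\le l<b\le m}s_{ab}.\tag{A.2}
$$
In the variables $t_l=z_l/z_{l+1}$, Eq. (6) therefore becomes
$$
\mathcal A_\rho=\prod_{l=1}^{m-1}\int_0^1\frac{dt_l}{t_l}\,t_l^{\alpha'S_l}\;h(t),\qquad h=R\prod_{a<b}(1-t_a\cdots t_{b-1})^{\alpha's_{ab}}.
$$
The exponents $\alpha'S_l$ and $\alpha's_{ab}$, with $a,b\le m$, are independent variables. Keep $R$ fixed and take their real parts large. The poles of $R$ lie at $t_l=0$ or $t_a\cdots t_{b-1}=1$. After integer powers of $t_l$ are absorbed into the exponents, $h$ is holomorphic in the unit polydisc and continuous on its closure.

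For such a function,
$$
\int_0^1\frac{dt}{t}\,t^{S}h(t)=\frac{e^{i\pi S}}{2\sin\pi S}\int_0^{2\pi}d\varphi\;e^{-iS\varphi}\,h(e^{-i\varphi}).\tag{A.3}
$$
Indeed, both sides equal $1/(S+n)$ for $h=t^n$, and $h$ is a uniform limit of polynomials. This is the classical device that relates the integrals of Selberg and Morris [14]. The prefactor is unchanged by integer shifts of $S$.

Apply Eq. (A.3) to each $t_l$. The points now lie on the unit circle, $z_b=e^{i\theta_b}$, with $\theta_1=0$ and $0<\theta_b<2\pi$ for $b\geq2$. The cube of the $\varphi_l$ covers these configurations once, and it splits into cells labelled by the order $\sigma$ of the angles. In the cell $\sigma$, for $a<b$,
$$
\begin{aligned}
\varphi_l&=\theta_{l+1}-\theta_l+\pi\big(1-\eta_\sigma(l,l+1)\big),\\
1-t_a\cdots t_{b-1}&=\Big|2\sin\frac{\theta_b-\theta_a}{2}\Big|\;e^{\frac i2\left[\pi\eta_\sigma(a,b)-(\theta_b-\theta_a)\right]}.
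\end{aligned}
$$
The phase in the second line lies between $-\pi/2$ and $\pi/2$, so it is the branch reached from inside the polydisc.

By Eq. (A.2), the angle-dependent phases combine into $e^{i\alpha'\sum\nu_b\theta_b}$. The constant phases, together with the factors $e^{i\pi\alpha'S_l}$ from Eq. (A.3), combine into $e^{i\pi\alpha'\Phi(\rho|\sigma)}$. Each cell thus gives the integral in Eq. (7), and Eq. (10) follows. Both sides are meromorphic in the exponents, so the identity extends to all their values.

*Derivation of Eq. (8).* Put $u_b=i\theta_b$ in Eq. (7). The integrand is holomorphic as long as the $\operatorname{Im}u_b$ remain ordered according to $\sigma$ between $0$ and $2\pi$. We may therefore deform the common path into the two half-lines $0\to+\infty$ and $+\infty+2\pi i\to2\pi i$. Nothing comes from infinity if the real parts of $\alpha's_{ab}$ and $\alpha's_{b,N-1}$ ($b\ge2$) are large.

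An initial segment of $\sigma$ lies on the lower line, $\chi=+1$, and the rest lies on the upper line, $\chi=-1$. Ordering the points by their real parts gives an element $\rho\in\mathcal P(\sigma)$. Each factor $2\sin$ becomes $-i\chi\,|2\sinh|$, where $\chi$ refers to the member of the pair with the larger real part. Each point contributes $-i\chi$ from the measure, and a point $b$ on the upper line contributes a further $e^{2\pi i\alpha'\nu_b}$.

Momentum conservation gives $\nu_{\rho_l}+\frac12\sum_{j<l}s_{\rho_j\rho_l}=-\tau_l$. The total weight of $\rho_l$ is then
$$
-i\chi_l\,e^{i\pi\alpha'(\nu_{\rho_l}+\chi_l\tau_l)} .
$$
The last point can lie on either line, and its two weights add up to $2e^{i\pi\alpha'\nu_{\rho_m}}\sin(\pi\alpha's_{\rho_m,N-1})$. Using $\sum_{b\ge2}\nu_b=-\nu_1$, we obtain Eq. (8).

Both derivations apply to any $R$ with the stated poles. For generic exponents, the vectors $\mathcal A$ obtained from Parke–Taylor integrands span all $(N-3)!$ dimensions [13]. Hence the matrices in Eqs. (8) and (10) are inverse to each other, as used in Eq. (13).

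*The integrand for equal helicities.* Put gluons $1$ and $m$ in the $-1$ picture and the others in the zero picture. From Eq. (1),
$$
e_{N-1}\cdot e_N=0,\qquad e_{N-1}\cdot p_N=\epsilon\sqrt{\tfrac{1-x}{x}}\;e\cdot q,\qquad e_N\cdot p_{N-1}=-\epsilon\sqrt{\tfrac{x}{1-x}}\;e\cdot q .
$$
The double pole in the operator product of the two collinear vertices is proportional to $e_{N-1}\cdot e_N$ and is absent. The simple pole is a vertex operator of momentum $k$ and polarization
$$
\hat e=(e_{N-1}\cdot p_N)\,e_N-(e_N\cdot p_{N-1})\,e_{N-1}=\epsilon\,\frac{e\cdot q}{\sqrt{x(1-x)}}\;e .\tag{A.4}
$$
The multiples of $r$ cancel, so $\hat e$ has no term of order $\epsilon^2$. The field strength in this vertex operator is
$$
k\wedge\hat e-(p_{N-1}\cdot p_N)\,e_{N-1}\wedge e_N=k\wedge\hat e+O(\epsilon^3).
$$

Integration over the distance between the two vertices gives this residue divided by $\alpha's_{N-1,N}$, plus a function regular at $\epsilon=0$. Since $s_{N-1,N}=2\epsilon^2P\cdot r$ and $k=P+O(\epsilon^2)$, the first part equals $\epsilon^{-1}\mathcal A^{\rm lead}+O(\epsilon)$. At $\epsilon=0$ the residue vanishes, and the regular part is the whole integral. Thus $\mathcal A^{\rm sub}$ is the integral (6) at $\epsilon=0$. By Eq. (8), $\widehat{\mathcal D}$ is the integral (7) at $\epsilon=0$.

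In particular, $\mathcal A^{\rm sub}$ and its limit ${\rm Sub}$ do not depend on $q$. In sufficiently many dimensions we may choose $e\cdot q=0$, which removes the leading term. Eq. (A.1) then gives $\mathcal A^{\rm sub}=F|_{\epsilon=0}\,{\rm Sub}$, and hence
$$
\widehat{\mathcal D}=M(\alpha')\,{\rm Sub},\qquad M=(KF)\big|_{\epsilon=0}=\sum_{j\ge1}\alpha'^{\,j}M_j .\tag{A.5}
$$
The matrix $M$ is independent of the polarizations and is invertible for small $\alpha'\neq0$.

*Proof of (i) and (ii).* We first determine which integrands occur as components of $R$ at $\epsilon=0$. For this step use the gauge $z_m=\infty$, and write $y=z_{N-1}$, $w=z_N$. Eliminate $p_m$ from all products with polarizations by momentum conservation.

Consider the terms that contain $e_1\cdot e_m$ and no other product of two polarizations. Their Wick contractions form a determinant. By the matrix-tree theorem it equals, up to a constant times $\alpha'^{\,m-1}$,
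$$
\sum_{\rm trees}\;\prod_{a\ne1}\frac{e_a\cdot p_{a'}}{z_a-z_{a'}}.\tag{A.6}
$$
The trees have vertices $1,\dots,m-1,N-1,N$ and root $1$, and $a'$ is the parent of $a$. At $\epsilon=0$ we have $e\cdot p_{N-1}=e\cdot p_N=0$, $e_c\cdot p_{N-1}=x\,e_c\cdot P$ and $e_c\cdot p_N=(1-x)\,e_c\cdot P$.

For an ordering $v=(v_1,\dots,v_{m-1})$ of $1,\dots,m-1$ with $v_1=1$, put
$$
H_v=\prod_{l=2}^{m-1}\frac1{z_{v_l}-z_{v_{l-1}}},\qquad \omega_a(y)=\frac1{y-z_a}\quad(a\le m-1).
$$
Let $\mathcal L$ be the span of the $(m-2)!\,(m-1)^2$ independent functions $H_v\,\omega_a(y)\,\omega_b(w)$. They define logarithmic top forms without a pole at $y=w$. All logarithmic top forms span $m!$ dimensions, and their residues at $y=w$ span $(m-1)!$. Since $m!-(m-1)!=(m-2)!\,(m-1)^2$, the space $\mathcal L$ contains every logarithmic top form without this pole.

The coefficient of $(e\cdot p_a)(e\cdot p_b)\prod_l e_{v_l}\cdot p_{v_{l-1}}$ in (A.6) is proportional to
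$$
H_v\,[\omega_a(y)\omega_b(w)+\omega_b(y)\omega_a(w)] .
$$
These coefficients span the part of $\mathcal L$ that is symmetric in $y$ and $w$.

Next, replace one factor $e_{v_l}\cdot p_{v_{l-1}}$ by $e_{v_l}\cdot P$, and take $a=v_{l-1}$, $b=v_n$ with $n\ge l$. The parent of $v_l$ is now a collinear gluon. That gluon must be attached to $a$, because attaching it to $b$ would close a cycle. After partial fractioning, the coefficient is
$$
x\,f(y,w)+(1-x)\,f(w,y),\qquad f(y,w)=H_v\,\big[\omega_{v_{l-1}}(y)-\omega_{v_l}(y)\big]\,\omega_{v_n}(w).\tag{A.7}
$$
Its antisymmetric part is $(x-\frac12)[f(y,w)-f(w,y)]$. Summing this over $l=j+1,\dots,n$ gives
$$
(x-\tfrac12)\,H_v\,\big[\omega_{v_j}(y)\,\omega_{v_n}(w)-\omega_{v_n}(y)\,\omega_{v_j}(w)\big]
$$
for any $j<n$. Therefore the components of $R$ span all of $\mathcal L$ if $x\ne\frac12$, and they span its symmetric part if $x=\frac12$.

We now return to the gauge of Eq. (7) and select convenient elements of $\mathcal L$. The PBW organization and the one-forms used in this step are those of Ref. [10]; here we evaluate their disk integrals. Let $\Lambda$ be a partition of $\{2,\dots,m\}$ into $j$ blocks, each ordered as a word beginning with its smallest letter. There are $\left[{m-1\atop j}\right]$ such $\Lambda$. Define
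$$
R_\Lambda=\prod_{(a,b)}\frac12\,\frac{z_b+z_a}{z_b-z_a},\tag{A.8}
$$
with one factor for each of the $m-1-j$ pairs of consecutive letters within a block.

The form $R_\Lambda\prod_{b\geq2} d\ln z_b$ is a wedge product of the forms $d\ln[(z_b-z_a)/\sqrt{z_az_b}\,]$ and of one $d\ln z$ for each block, so it is logarithmic. In this gauge, the divisor $y=w$ is reached when all $m$ points collide. That would require $m-1$ singular factors to produce a pole, so the form belongs to $\mathcal L$. The exchange of $y$ and $w$ acts as $z\to1/z$ and multiplies the form by $(-1)^j$. Since $dy\wedge dw$ is odd, the corresponding function in $\mathcal L$ is symmetric exactly when $j$ is odd.

Insert $\alpha'^{\,m-1}R_\Lambda$ into Eq. (7). A cluster of neighbouring points gives a pole in $\alpha'$ only if it is connected by the factors in (A.8). No such cluster contains gluon $1$. There are thus at most $m-1-j$ nested poles, and this number is reached only when the letters of each block are adjacent in $\sigma$.

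In that case each block $B$ contributes the Berends–Giele double current $\phi(\sigma_B|B)$, where $\sigma_B$ is the order of its letters in $\sigma$. The positions of the $j$ clusters contribute the volume $(2\pi)^j/j!$. With $L_B=\sum_\beta\phi(\beta|B)\,\beta$, a formal sum of words, we find
$$
\sum_\sigma\widehat{\mathcal D}[\alpha'^{\,m-1}R_\Lambda](1,\sigma)\;\sigma=\alpha'^{\,j}\,\frac{(2\pi i)^{j-1}}{j!}\sum_{\text{orders of the blocks}}L_{B_1}\cdots L_{B_j}+O(\alpha'^{\,j+1}).\tag{A.9}
$$
For a fixed set of letters, the $L_B$ form a basis of the multilinear Lie polynomials, because $\phi$ is the inverse of the KLT matrix [15]. Only the invariants $s_I$ with $I\subset\{2,\dots,m\}$ enter here, and these remain generic at $\epsilon=0$. By the PBW theorem [16], the $(m-1)!$ leading coefficients in Eq. (A.9) are linearly independent.

Let $x\ne\frac12$. Each $R_\Lambda$ is a combination of polarization components of $R$. Let $V_\Lambda$ be the same combination of components of the vector ${\rm Sub}$. By Eq. (A.5), $M(\alpha')V_\Lambda$ is given by Eq. (A.9).

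Any nontrivial combination of the $V_\Lambda$ is therefore mapped by $M$ to a series that starts exactly at the smallest number of blocks occurring in it. It follows that the $V_\Lambda$ form a basis. A linear relation among the ${\rm Sub}_\rho$ would annihilate every $V_\Lambda$, so there is none.

It also follows that the common kernel of $M_1,\dots,M_j$ is spanned by the $V_\Lambda$ with more than $j$ blocks. The rank of these matrices taken together is $\sum_{n\le j}\left[{m-1\atop n}\right]$, which proves (ii).

For $x=\frac12$, the same argument applies to all $\Lambda$ with an odd number of blocks and gives $(m-1)!/2$ independent vectors. There can be no more. In this case $\nu_b=0$ and the two collinear vertex operators are identical. The reflection $\theta\to2\pi-\theta$ then gives
$$
\widehat{\mathcal D}(1,\sigma)=(-1)^m\,\widehat{\mathcal D}(1,\sigma^T),
$$
where $\sigma^T$ is the reversed word. These are $(m-1)!/2$ independent conditions, and $M$ is invertible. This completes the proof of (i).
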